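\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Lefschetz fibrations over the torus with few singular fibers via sums of branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hamada's upper bounds for the minimal number of singular fibers in a Lefschetz fibration over the torus.
The fibrations are defined by the formula $p(x)+p'(y)$, where $p$ and $p'$ are branched coverings of an elliptic curve.
No relation in a mapping class group is used.
\end{abstract}

\section{Introduction} \label{sec:intro}

For a Lefschetz fibration over the torus, the number of singular fibers is the Euler number of the total space.
Finding fibrations with few singular fibers is therefore a part of the search for small symplectic $4$-manifolds.
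Write $N(g,h)$ for the least positive number of singular fibers that occurs
among relatively minimal Lefschetz fibrations with fiber genus $g$ and base genus $h$.

For $g \geq 3$, Korkmaz and Ozbagci showed that $N(g,h)=1$ when $h \geq 2$, whereas $N(g,1) \geq 2$ (\cite{KO1}).
An upper bound for $N(g,1)$ independent of $g$ was found by Hamada,
who proved $N(g,1) \leq 6$ for $g \geq 3$ and $N(g,1) \leq 5$ for $g \geq 7$ (\cite{H1}).
In the journal version he sharpened the second bound to $N(g,1) \leq 4$ for $g \geq 5$ (\cite{H2}).
Stipsicz and Yun then obtained $3 \leq N(g,1) \leq 5$ for $g \geq 3$ (\cite{SY}).
The value $3$ is attained for $g=19$; see \cite{BSS} for an explicit monodromy.

The upper bounds in \cite{H1,H2,SY} all come from writing a product of Dehn twists as a commutator,
and most of the work lies in the relation from which one starts.
Hamada uses a lift of Matsumoto's relation, checked by following curves through a series of figures,
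and the $7$- or $8$-holed torus relation of \cite{KO2}, built by repeated lantern substitutions.
Stipsicz and Yun use a lift of the relation of Baykur and Korkmaz~\cite{BK},
which they establish by braid computations and the Alexander method.
Our purpose is to prove Hamada's theorem, in its sharper form, without any such relation.

\begin{thm}[Hamada] \label{mainthm}
The number $N(g,1)$ satisfies:
\begin{flushleft}
\textup{(1)} \quad $N(g,1) \leq 6$ \qquad if $g \geq 3$. \\
\textup{(2)} \quad $N(g,1) \leq 4$ \qquad if $g \geq 5$.
\end{flushleft}
In particular, $N(g,1) \leq 5$ if $g \geq 7$.
\end{thm}

We regard the torus as an elliptic curve $E$ and add two branched coverings of $E$ by the group law.
Each covering looks like $z^2$ at a critical point, so the sum looks like $z^2+w^2$ at a pair of critical points.
Two coverings with two critical points each give $2 \cdot 2=4$ pairs.
One covering with four critical points gives $\binom{4}{2}=6$ unordered pairs.
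Raising the degree of a covering changes the fiber genus and leaves these counts alone.
The only tools are Riemann's existence theorem, the Riemann--Hurwitz formula, Abel's theorem and the Stein factorization.

The idea of adding coverings is not new.
Dimca, Papadima and Suciu used sums of double coverings of $E$ to study finiteness properties of projective groups (\cite{DPS}),
and Llosa Isenrich treated arbitrary coverings (\cite{LI}).
The description of the critical points and the connectedness criterion below appear, for products of curves, in those papers.
Castorena, Mendes Lopes and Pirola (\cite{CMP}) and Catanese, Corvaja and Zannier (\cite{CCZ})
used products of curves in this way to put all the nodes into one fiber.
Their examples include products of genus $2$ curves with four nodes,
and \cite{CMP} computes the fiber genus for the map $p(x)-p(y)$.
Our proof of (2) is this construction, with the critical values kept apart and the two degrees chosen independently.
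For a double covering of $E$ by a genus $3$ curve, Ikeda studied a quotient of the symmetric square,
which is an elliptic surface with singular fibers over the same six points as in our proof of (1) (\cite{I}).
What we add is that symmetric squares give six singular fibers in every genus $g \geq 3$,
so that one computation yields the whole of Theorem~\ref{mainthm}.
No result of these papers is assumed.

Section~\ref{sec:basis} fixes the definitions and explains how to check them for a holomorphic map.
In Section~\ref{sec:coverings} we construct the coverings and examine their sums.
Theorem~\ref{mainthm} is deduced in Section~\ref{sec:proof}.

\section{Lefschetz fibrations} \label{sec:basis}

Our conventions are those of \cite{H1}.
A \textit{Lefschetz fibration} is a smooth map from a closed connected oriented $4$-manifold to a closed connected oriented surface
with the following properties.
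It has finitely many critical points, and their images are distinct.
Near each of them it has the form $z^2+w^2$ in orientation-preserving complex charts.
Its regular fibers are connected; their genus is the \textit{genus} of the fibration.
The fibration is \textit{relatively minimal} if no embedded sphere of self-intersection $-1$ lies in a fiber.

Throughout, $E=\mathbb{C}/(\mathbb{Z}+\sqrt{-1}\,\mathbb{Z})$, and $e$ denotes the Euler number.
Let $X$ be a compact connected complex surface and $f : X \to E$ a holomorphic map.

\begin{lem} \label{lem:connected}
If $f$ has finitely many critical points and is surjective on fundamental groups, then its fibers are connected.
\end{lem}

\begin{proof}
The Stein factorization writes $f$ as a composition of holomorphic surjections $X \to B \to E$,
where $B$ is a compact connected Riemann surface and $X \to B$ has connected fibers.
If $B \to E$ had a critical point, the whole curve in $X$ lying over that point would be critical for $f$.
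Hence $B \to E$ is an unbranched covering.
It is surjective on fundamental groups, so its degree is one.
\end{proof}

If $f$ is a Lefschetz fibration, a sphere embedded in a fiber is an irreducible component of that fiber.
It is thus a \textit{rational curve}, that is, the image of a non-constant holomorphic map from $\mathbb{P}^1$.
So $f$ is relatively minimal whenever $X$ contains no rational curve.
Recall also that a holomorphic map from $\mathbb{P}^1$ to a complex torus, or to a compact Riemann surface of positive genus, is constant,
as one sees by lifting it to the universal cover.

\section{Branched coverings of the torus} \label{sec:coverings}

For the classical theorems on Riemann surfaces used from now on, see \cite{Mi}.

\subsection{Coverings of arbitrary degree}

\begin{lem} \label{lem:covering}
Let $d \geq 2$, and let $b_1,\dots,b_r$ be distinct points of $E$, where $r$ is even and positive.
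There are a compact connected Riemann surface $C$ and a holomorphic map $p : C \to E$ of degree $d$ such that: \\
\textup{(1)} $p$ has exactly $r$ critical points $x_1,\dots,x_r$, and $p=b_i+z^2$ in a coordinate $z$ centered at $x_i$. \\
\textup{(2)} $p$ is surjective on fundamental groups. \\
\textup{(3)} $e(C)=-r$.
\end{lem}

\begin{proof}
Take the standard presentation
$$\pi_1(E \setminus \{b_1,\dots,b_r\})=\bigl\langle \alpha,\beta,\gamma_1,\dots,\gamma_r \bigm| [\alpha,\beta]=\gamma_1\cdots\gamma_r \bigr\rangle,$$
in which $\gamma_i$ encircles $b_i$.
Since $r$ is even, the assignment
$$\alpha \mapsto (2\ 3\ \cdots\ d), \qquad \beta \mapsto \mathrm{id}, \qquad \gamma_i \mapsto (1\ 2)$$
defines a transitive action on $\{1,\dots,d\}$ (for $d=2$ the first cycle is the identity).
By Riemann's existence theorem, this action is the monodromy of a connected holomorphic branched covering $p : C \to E$ of degree $d$.
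Each $\gamma_i$ acts by a transposition, which gives (1).
The loops $\alpha$ and $\beta$ generate $\pi_1(E)$, and their lifts starting on sheet $1$ are closed, which gives (2).
The Riemann--Hurwitz formula gives (3).
\end{proof}

\subsection{The sum of two coverings}

Let $p : C \to E$ and $p' : C' \to E$ be coverings as in Lemma~\ref{lem:covering} with the same $r$.
We write $d'$, $b'_j$, $x'_j$ for the data of $p'$, and define
$$s : C \times C' \to E, \qquad s(x,y)=p(x)+p'(y).$$

\begin{lem} \label{lem:sum} The map $s$ has the following properties. \\
\textup{(1)} Its critical points are the pairs $(x_i,x'_j)$, near which $s=b_i+b'_j+z^2+w^2$. \\
\textup{(2)} It is surjective on fundamental groups. \\
\textup{(3)} If $t \in E$ is none of the points $b_i+b'_j$, then $e(s^{-1}(t))=-r(d+d')$.
\end{lem}

\begin{proof}
The differential of $s$ vanishes exactly where those of $p$ and $p'$ both vanish, so (1) follows from Lemma~\ref{lem:covering}~(1).
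The restriction of $s$ to $C \times \{y\}$ is a translate of $p$, whence (2).

For (3), project the smooth curve $s^{-1}(t)$ to $C$.
The points over $x$ correspond to the solutions $y$ of $p'(y)=t-p(x)$.
There are $d'-1$ of them if $p(x)=t-b'_j$ for some $j$, and $d'$ otherwise.
None of the $r$ points $t-b'_j$ is a critical value of $p$, so the first case occurs for exactly $rd$ points $x$.
By the Riemann--Hurwitz formula, $e(s^{-1}(t))=d'e(C)-rd=-r(d+d')$.
\end{proof}

\section{Proof of the upper bounds} \label{sec:proof}

Fix $b_1,b_2,b_3,b_4 \in E$ such that
\begin{equation} \label{eq:distinct}
\text{the ten sums } b_i+b_j \ (i \leq j) \text{ are distinct.} \tag{$*$}
\end{equation}
The points $0$, $1/15$, $3/15$, $7/15$ will do.

\begin{proof}[Proof of Theorem~\textup{\ref{mainthm} (1)}]
Let $p : C \to E$ be the covering of Lemma~\ref{lem:covering} of degree $d=g-1 \geq 2$, branched over $b_1,\dots,b_4$.
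Let $X$ be the symmetric square of $C$, that is, the quotient of $C \times C$ by $(x,y) \mapsto (y,x)$.
It is a compact connected complex surface.
Off the diagonal the quotient map is a local isomorphism.
At a diagonal point $\{x,x\}$ a chart is given by $u=z+w$ and $v=zw$,
where $z$ and $w$ are two copies of a coordinate centered at $x$.
The map $s$ of Lemma~\ref{lem:sum}, with $p'=p$, descends to the holomorphic map
$$f : X \to E, \qquad f(\{x,y\})=p(x)+p(y).$$

We first find the critical points.
Around any $x \in C$ there is a coordinate in which $p=p(x)+z$ or $p=p(x)+z^2$.
Near $\{x,x\}$ we then have
$$f=2p(x)+u \qquad \text{or} \qquad f=2p(x)+u^2-2v,$$
so no diagonal point is critical.
By Lemma~\ref{lem:sum}~(1), the critical points of $f$ are the six points $\{x_i,x_j\}$ with $i<j$, and they have the required local form.
Their images $b_i+b_j$ are distinct by \eqref{eq:distinct}.
Since $s$ factors through $f$, the map $f$ is surjective on fundamental groups, and its fibers are connected by Lemma~\ref{lem:connected}.
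Thus $f$ is a Lefschetz fibration with six singular fibers.

Next we compute the genus.
Choose $t \in E$ different from the ten sums in \eqref{eq:distinct}.
The double covering $s^{-1}(t) \to f^{-1}(t)$ is ramified exactly at the points $(x,x)$ with $2p(x)=t$.
The equation $2a=t$ has four solutions $a \in E$, and none of them is a $b_i$, so there are $4d$ ramification points.
By the Riemann--Hurwitz formula and Lemma~\ref{lem:sum}~(3),
$$2e(f^{-1}(t))-4d=e(s^{-1}(t))=-8d.$$
Hence $e(f^{-1}(t))=-2d=2-2g$, and the genus is $g$.

Finally, suppose that $X$ contains a rational curve.
The Abel--Jacobi map from $X$ to the Jacobian of $C$ is constant on it.
By Abel's theorem, two distinct points of the curve are then linearly equivalent divisors of degree $2$,
so $C$ has a non-constant meromorphic function of degree at most $2$.
As $C$ is not a sphere, this function is a double covering $C \to \mathbb{P}^1$; let $\iota$ be its covering involution.
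The map $p+p \circ \iota : C \to E$ descends to $\mathbb{P}^1$, and so it is a constant $c$.
The identity $p \circ \iota=c-p$ shows that $\iota$ permutes the critical points of $p$.
Hence for each of the four indices $i$ there is a $j$ with $b_i+b_j=c$, which contradicts \eqref{eq:distinct}.
Therefore $f$ is relatively minimal, and $N(g,1) \leq 6$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{mainthm} (2)}]
By Lemma~\ref{lem:covering}, take $p : C \to E$ of degree $d=2$ branched over $b_1,b_2$,
and $p' : C' \to E$ of degree $d'=g-3 \geq 2$ branched over $b_3,b_4$.
By Lemmas~\ref{lem:sum} and~\ref{lem:connected} and by \eqref{eq:distinct},
the sum $s : C \times C' \to E$ is a Lefschetz fibration with four singular fibers.
A regular fiber has Euler number $-2(d+d')=2-2g$, so the genus is $g$.
Both $C$ and $C'$ have genus $2$, so their product contains no rational curve.
Therefore $s$ is relatively minimal, and $N(g,1) \leq 4$.
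\end{proof}

\begin{remark}
$(1)$ Topologically, the two total spaces do not depend on $g$.
They are the symmetric square of a genus $3$ surface and the product of two genus $2$ surfaces.
Their Euler numbers are $((-4)^2-4)/2=6$ and $(-2)^2=4$, in agreement with the numbers of singular fibers. \\
$(2)$ A covering with a critical point has degree at least $2$, so the product construction does not reach $g=3$ or $4$.
In these two genera we obtain Hamada's bound $6$, and not the later bound $5$ of \cite{SY}.
\end{remark}

\end{document}
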